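\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}

\begin{document}
\title{Causal coherent states for spinning relativistic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which relativistic particles have generalised coherent states compatible with causality. For every positive mass and every spin we construct coherent states, labelled by the classical state space, that resolve the unity on every Cauchy surface. For zero mass we prove that no causal coherent states exist. This follows from a classification of all positive-energy representations of the Poincar\'e group that admit a causal, possibly unsharp, position observable. Among massless particles only those of helicity $\pm\frac12$ have one, and it is unique. The photon, the graviton and the massless scalar have none.
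\end{abstract}

\section{Introduction}

An elementary relativistic system is described quantum mechanically by an irreducible representation of the Poincar\'e group \cite{Wig}, and classically by a coadjoint orbit $\Gamma$ \cite{Sour}. Generalised coherent states connect the two descriptions: through their resolution of the unity, every quantum state defines a probability distribution on $\Gamma$.

Anastopoulos \cite{Ana} constructed such states for massive and massless spinning particles, with the spin direction among the continuous labels. In the massive case he obtained a resolution of the unity on each spacelike hyperplane, and he pointed out that the choice of hyperplane breaks the Poincar\'e symmetry. Some choice of surface is unavoidable. A point of $\Gamma$ with momentum $p$ is fixed by the translations along $p$, whose generator has no eigenvectors, so no family of rays labelled by $\Gamma$ alone is strictly covariant. One may still ask that the unity be resolved on {\em every} Cauchy surface. One should at least ask that the probabilities on different hyperplanes never require motion faster than light.

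The present paper settles when these demands can be met. For every mass $M>0$ and every spin, we construct coherent states on $\Gamma$ that resolve the unity with the Liouville measure on all maximal achronal sets (Theorem 1). For $M=0$ even the weaker demand fails, whatever the reference vector, parameter space or measure (Theorem 4).

The negative result comes from a classification of the positive-energy representations, reducible or not, that admit a causal position observable (Theorem 3). For elementary particles the outcome is the following.
\begin{center}
\begin{tabular}{lll}
 & causal position & causal coherent states\\ \hline
$M>0$, any spin & yes & yes\\
$M=0$, helicity $\pm\frac12$ & yes, unique & no\\
$M=0$, any other helicity & no & no\\
$M=0$, infinite spin & no & no
\end{tabular}
\end{center}
We also show that causality limits the resolution of position measurements. It adds a term with an optimal coefficient to the Heisenberg relation (Theorem 2).

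Several lines of earlier work are relevant. The idea of obtaining a conserved current by integrating a phase space density over the momenta is due to Kaiser and Prugove\v{c}ki \cite{Kai,Pru}. Phase space representations with discrete spin labels are developed in \cite{AP,AGK}, and the conservation of such currents is studied in \cite{ABBGS}. Our massive construction uses this idea, and we claim no priority for the conservation law itself.

The causality condition we employ is Castrigiano's \cite{Cas17}. Position observables satisfying it are known for the Dirac and Weyl particles \cite{Cas17} and for the massive scalar \cite{Cas24,DM}. Covariant observables on all achronal sets have been constructed for massive particles of spin $0$ \cite{CDM25} and spin $\frac12$ \cite{CDM26}, and for non-elementary systems whose mass spectrum has positive Lebesgue measure \cite{Cas25}. Theorem 1 provides them for every massive particle. The classification in \cite{Cas17} concerns projection valued measures of finite spinor dimension. These require negative energies, so it does not cover the problem solved here.

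The known obstructions for massless particles have different hypotheses. Newton, Wigner and Wightman \cite{NW,Wight} exclude only sharp localisation. Weinberg and Witten \cite{WW} assume a four-vector current with continuous matrix elements. Both arguments allow helicity zero. Falcone and Fuchs \cite{FF} exclude phase space observables that obey a pointwise covariance law together with conditions of classicality. We assume no sharpness, no current and no regularity, and we impose conditions on the position distribution only.

Section 2 fixes the notation and the definitions. In section 3 we derive our main tool, a bound on the change of a causal probability density under boosts. Section 4 treats massive particles and section 5 massless ones.

\section{Background}

\subsection{The Poincar\'e group}

We set $\hbar=c=1$ and use the signature $(+,-,-,-)$. A four-vector $X$ corresponds to the matrix $\tilde X=X^0+\mathbf X\cdot\bsig$, on which $\alpha\in SL(2,\C)$ acts as $\alpha\tilde X\alpha^\dagger$. We consider strongly continuous unitary representations $U(X,\alpha)=e^{iP\cdot X}U(\alpha)$ on a separable Hilbert space $\Hi$. They have {\em positive energy}: the spectrum of $P$ lies in the closed forward cone.

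By the Wigner--Mackey theory \cite{Wig,Fol}, any such representation is a direct sum of a part with $P=0$, a massless part and a massive part. The massive part is a direct integral of irreducible representations. A representation carried by one orbit of non-zero momenta has the following form. Let $p_*=(M,0,0,0)$ or $p_*=(1,0,0,1)$, let $L$ be its little group, and write $p=\alpha\cdot p_*$. Let $D$ be a unitary representation of $L$ on a space $F$. Then $\Hi$ consists of the functions $\psi:SL(2,\C)\to F$ with
\begin{equation}\label{ind}
\psi(\alpha l)=D(l)^{-1}\psi(\alpha)\quad(l\in L),\qquad
\|\psi\|^2=\int\frac{d^3p}{p^0}\,\|\psi(\alpha)\|^2<\infty,
\end{equation}
and the group acts as $[U(X,\beta)\psi](\alpha)=e^{ip\cdot X}\psi(\beta^{-1}\alpha)$.

\subsection{Spinors}

We denote by $e_1$ the spinor $(1,0)^T$. We shall use the matrices
\[
a_\lambda=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad
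n_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad
\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
with $\lambda>0$ and $z\in\C$, and the rotations $u_\phi=e^{-i\phi\sigma_3/2}$ and $r_\theta=e^{-i\theta\sigma_2/2}$. The matrix $a_\lambda$ is a boost of rapidity $2\log\lambda$ along the third axis, and
\begin{equation}\label{dil}
a_\lambda n_z a_\lambda^{-1}=n_{\lambda^2z}.
\end{equation}
Every $\alpha$ may be written as $u\,a_\lambda^{-1}u'$, where $u,u'\in SU(2)$ and $\lambda=\|\alpha\|$ is the operator norm. It may also be written as $u\,a_\lambda n_z$, for some other $u$ and $\lambda$. Finally, multiplication of matrices shows that for $0<\theta<\pi$
\begin{equation}\label{bruhat}
r_\theta=n_{c/d}\;\epsilon\;a_d\;n_{c/d},\qquad c=\cos\tfrac\theta2,\quad d=\sin\tfrac\theta2 .
\end{equation}

\subsection{Generalised coherent states and causality}

A {\em localisation} assigns to every spacelike hyperplane $\Sigma$ a positive operator valued measure (POVM) $T_\Sigma$, with $T_\Sigma(\Sigma)=1$ and
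\[
U(g)\,T_\Sigma(\Delta)\,U(g)^\dagger=T_{g\Sigma}(g\Delta)
\]
for every Poincar\'e transformation $g$. It is determined by its restriction $T$ to $\Sigma_0=\{X^0=0\}$, which may be any POVM covariant under the Euclidean group.

Let $C(\Delta)$ be the union of the causal future and the causal past of $\Delta$. Following \cite{Cas17}, we call a localisation {\em causal} if
\begin{equation}\label{CC}
T_\Sigma(\Delta)\le T_{\Sigma'}\big(C(\Delta)\cap\Sigma'\big)
\end{equation}
for all spacelike hyperplanes $\Sigma,\Sigma'$ and all compact $\Delta\subset\Sigma$.

By {\em generalised coherent states} on $\Sigma_0$ we mean unit vectors $U(\bx)\eta_y$, where $\bx\in\R^3$ and $\eta_y$ depends measurably on a point of a $\sigma$-finite measure space, such that
\begin{equation}\label{marg}
T(\Delta)=\int_\Delta d^3x\int dy\;U(\bx)|\eta_y\rangle\langle\eta_y|U(\bx)^\dagger
\end{equation}
satisfies $T(\R^3)=1$. Operator integrals are meant weakly. The label $y$ stands for momentum, spin and any further parameters. We call the states {\em causal} if $T$ is the restriction of a causal localisation.

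A {\em slice} is the graph $X^0=\tau(\bx)$ of a function on $\R^3$ with $|\tau(\bx)-\tau(\bx')|\le|\bx-\bx'|$. Slices are the maximal achronal sets. They include all Cauchy surfaces, as well as hyperboloids, light cones and null planes.

Suppose that every slice carries a normalised POVM, and that the operator $T(\Delta)$ does not depend on the slice containing $\Delta$. Then (\ref{CC}) follows, by an argument of \cite{DM,Cas25}. The disjoint union of $\Delta$ and $\Sigma'\setminus C(\Delta)$ is achronal, so by Lipschitz extension it lies in a slice. Hence $T(\Delta)+T(\Sigma'\setminus C(\Delta))\le1$, which is (\ref{CC}). This slice differs from the hyperplane $\Sigma'$ only in a bounded region, so Cauchy surfaces suffice for the argument.

\section{Causality and Lorentz boosts}

Throughout this section $T$ is an arbitrary causal localisation.

\paragraph{The density.} We use the imprimitivity theorem for POVMs \cite{Cat}. Since $T$ is covariant under spatial translations, there are a separable Hilbert space $\K$ and an isometry $V:\Hi\to L^2(\R^3,\K)$ such that
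\[
\langle\psi,T(\Delta)\psi\rangle=\int_\Delta d^3x\,\|V\psi(\bx)\|^2,\qquad
VU(\mathbf a)\psi(\bx)=V\psi(\bx-\mathbf a).
\]
Let $\Hi_b$ be the space of vectors of bounded energy. It is dense and Poincar\'e invariant. If the energy of $\psi$ is at most $R$, the Fourier transform of $V\psi$ is supported in $|\bp|\le R$. Hence $V\psi$ is continuous, and $E\psi:=V\psi(0)$ satisfies
\begin{equation}\label{Ebound}
\|E\psi\|\le R^{3/2}\|\psi\| .
\end{equation}
As $V\psi(\bx)=EU(-\bx)\psi$, we may shrink $\K$ so that $E\Hi_b$ is dense in it.

\paragraph{The bound.} Let $\lambda\ge1$, $e^\chi=\lambda^2$ and $\Sigma'=a_\lambda^{-1}\Sigma_0$. The point
$a_\lambda^{-1}\cdot(0,\mathbf y)=(-y_3\sinh\chi,\,y_1,\,y_2,\,y_3\cosh\chi)$ is causally related to $(0,\bx)$ exactly when
\[
(y_1-x_1)^2+(y_2-x_2)^2+(y_3-x_3\cosh\chi)^2\le x_3^2\sinh^2\chi .
\]
We take for $\Delta$ the thin box $|x_1|,|x_2|\le\delta$, $0\le x_3\le\delta^2$. If $\bx\in\Delta$, then $\mathbf y$ lies in the box $\Delta'$ given by $|y_1|,|y_2|\le\delta+\delta^2\sinh\chi$, $0\le y_3\le e^\chi\delta^2$. Covariance and (\ref{CC}) therefore give
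\[
\int_\Delta d^3x\,\|V\psi(\bx)\|^2\le\int_{\Delta'}d^3y\,\|VU(a_\lambda)\psi(\mathbf y)\|^2 .
\]
For $\psi\in\Hi_b$ we divide by $4\delta^4$ and let $\delta\to0$. The result is $\|E\psi\|\le\lambda\|EU(a_\lambda)\psi\|$, or equivalently $\|EU(a_\lambda^{-1})\psi\|\le\lambda\|E\psi\|$. Covariance applied to small balls gives $\|EU(u)\psi\|=\|E\psi\|$ for $u\in SU(2)$.

Writing $\alpha=u\,a_\lambda^{-1}u'$, we conclude that $S(\alpha)E\psi:=EU(\alpha)\psi$ defines a representation of $SL(2,\C)$ by bounded operators on $\K$, with
\begin{equation}\label{Sbound}
\|S(\alpha)\|\le\|\alpha\| .
\end{equation}
It is unitary on $SU(2)$. It is strongly continuous on $E\Hi_b$ by (\ref{Ebound}), and hence on $\K$ by (\ref{Sbound}).

\paragraph{Monotonicity.} A positive definite $2\times2$ matrix has the form $v=t\,\alpha^\dagger\alpha$, where $t>0$ and $\alpha\in SL(2,\C)$ is unique up to a left factor in $SU(2)$. We may thus define
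\[
Q(v)=t\,S(\alpha)^\dagger S(\alpha).
\]
These positive operators satisfy
\begin{equation}\label{Qcov}
Q(1)=1,\qquad Q(tv)=tQ(v),\qquad Q(\beta^\dagger v\beta)=S(\beta)^\dagger Q(v)S(\beta).
\end{equation}
By (\ref{Sbound}) we have $\|Q(v)\|\le\|v\|$, so $v\le1$ implies $Q(v)\le1$. The transformations in (\ref{Qcov}) preserve the order and bring any $v'$ to the unit matrix. Hence
\begin{equation}\label{mono}
v\le v'\quad\Longrightarrow\quad Q(v)\le Q(v').
\end{equation}
If the density were the time component of a four-vector, $Q$ would be linear in $v$. We do not assume this, and (\ref{mono}) will take the place of linearity.

\paragraph{Momentum space.} Now let $U$ be of the form (\ref{ind}). After a Fourier transformation, $V$ intertwines the multiplications by functions of $\bp$, so it acts by an isometry at almost every $\bp$. Thus
\begin{equation}\label{Vk}
V\psi(\bx)=(2\pi)^{-3/2}\int\frac{d^3p}{p^0}\,e^{i\bp\cdot\bx}\,k(\alpha)\psi(\alpha),
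\end{equation}
where $k(\alpha):F\to\K$ is measurable in $\alpha$, $k(\alpha l)=k(\alpha)D(l)$, and $k(\alpha)^\dagger k(\alpha)=p^0$ almost everywhere.

The identity $EU(\beta)=S(\beta)E$ gives $k(\beta\alpha)=S(\beta)k(\alpha)$ for each $\beta$ and almost all $\alpha$. The function $S(\alpha)^{-1}k(\alpha)$ is therefore invariant, up to null sets, under every left translation. By Fubini's theorem it equals a constant $k_*$ almost everywhere. We may then take
\begin{equation}\label{kstar}
k(\alpha)=S(\alpha)k_*,\qquad S(l)k_*=k_*D(l)\quad(l\in L).
\end{equation}
By continuity, $k(\alpha)^\dagger k(\alpha)=\frac12{\rm Tr}\,\tilde p$ now holds for every $\alpha$. Replacing $\alpha$ by $\beta\alpha$, we obtain
\begin{equation}\label{diag}
k(\alpha)^\dagger\,Q(v)\,k(\alpha)=\tfrac12{\rm Tr}(v\tilde p).
\end{equation}

\section{Generalised coherent states for massive particles}

\subsection{The representation of the Poincar\'e group}

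For mass $M>0$ and spin $s$, $D$ is the representation of $SU(2)$ on $\C^{2s+1}$. We write $p=M\xi$ and evaluate the functions (\ref{ind}) on the pure boosts
\[
\omega_\xi=\sqrt{\tilde\xi}=\frac{1+\tilde\xi}{\sqrt{2(1+\xi^0)}} .
\]
After a constant rescaling, $\Hi=L^2(d\mu)\otimes\C^{2s+1}$ with $d\mu(\xi)=d^3\xi/\xi^0$, and
\[
[U(X,\alpha)\psi](\xi)=e^{iM\xi\cdot X}D(\omega_\xi^{-1}\alpha\,\omega_{\alpha^{-1}\cdot\xi})\,\psi(\alpha^{-1}\cdot\xi).
\]

\subsection{The construction}

Let $|0\rangle$ be the highest weight vector of $D$. The $SU(2)$ coherent states $|\mm\rangle=D(u)|0\rangle$ are labelled, up to a phase, by a unit three-vector $\mm$. They satisfy $\int dm\,|\mm\rangle\langle\mm|=1$, where $dm$ is the invariant measure on $S^2$ of total mass $2s+1$.

Our reference vector is $\eta(\xi)=f(\xi^0)|0\rangle$. Here $f$ is any {\em real} Schwartz function on $[1,\infty)$ with $\int d\mu\,f^2=1$. For $s=0$ this class contains the Gaussian of \cite{Ana}; for $s>0$ our spin factor differs from the one used there. Acting with $U(X,\omega_Iu)$, where $I$ is a future unit timelike vector, we obtain
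\begin{equation}\label{states}
\langle\xi|X,I,\mm\rangle=e^{iM\xi\cdot X}f(I\cdot\xi)\,D\big(R(\xi,I)\big)|\mm\rangle,
\end{equation}
with $R(\xi,I)=\omega_\xi^{-1}\omega_I\,\omega_{\omega_I^{-1}\cdot\xi}\in SU(2)$. The last factor of $R$ is proportional to $1+\omega_I^{-1}\omega_\xi^2\omega_I^{-1}$. Hence, up to positive factors,
\begin{equation}\label{R}
R(\xi,I)\propto\omega_\xi^{-1}\omega_I+\omega_\xi\omega_I^{-1}
\propto(1+\xi^0)(1+I^0)-\bxi\cdot\bI-i(\bxi\times\bI)\cdot\bsig .
\end{equation}
We put $\kappa=\int d\mu(\xi)\,\xi^0f(\xi^0)^2$ and $N=M^3/[(2\pi)^3\kappa]$. On a slice we write $I\cdot d\Sigma=(I^0-\bI\cdot\nabla\tau)\,d^3x$, which is a positive measure.

\begin{theorem}
For every $M>0$, every spin $s$ and every slice $\Sigma$,
\begin{equation}\label{res}
N\int d\mu(I)\,dm\int_\Sigma I\cdot d\Sigma\;|X,I,\mm\rangle\langle X,I,\mm|=1 .
\end{equation}
The operator $T(\Delta)$ obtained by restricting $X$ to a Borel set $\Delta\subset\Sigma$ is Poincar\'e covariant and independent of the slice containing $\Delta$. In particular, the states (\ref{states}) are causal.
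\end{theorem}

For the proof we first take a continuous unit vector $\psi$ of compact support, and we consider the current
\[
j^\mu(X)=N\int d\mu(I)\,dm\;I^\mu\,|\langle X,I,\mm|\psi\rangle|^2 .
\]
It satisfies $|\mathbf j|\le j^0$. Integration over $\mm$ gives
\begin{align*}
j^\mu(X)&=N\int d\mu(\xi)\,d\mu(\xi')\,e^{iM(\xi-\xi')\cdot X}\,\psi(\xi)^\dagger K^\mu(\xi,\xi')\psi(\xi'),\\
K^\mu(\xi,\xi')&=\int d\mu(I)\,I^\mu f(I\cdot\xi)f(I\cdot\xi')\,D\big(R(\xi,I)R(\xi',I)^{-1}\big).
\end{align*}
Since $I\cdot\xi\ge I^0/2\xi^0$, these integrals converge absolutely, $K^\mu$ is continuous and $j^\mu$ is smooth. Lorentz invariance of $d\mu$ gives $K^\mu(\xi,\xi)=\kappa\xi^\mu$. Plancherel's theorem then yields $\int d^3x\,j^0(t,\bx)=1$ for every $t$.

\paragraph{Conservation.} We show that $(\xi-\xi')\cdot K(\xi,\xi')=0$. The measure $d\mu(I)\,dm$ comes from the Haar measure of $SL(2,\C)$, so a Lorentz transformation of $\xi$ and $\xi'$ only multiplies this matrix by Wigner rotations on either side. We may therefore assume that $\bxi'=-\bxi$. With $Z=(1+\xi^0)(1+I^0)-i(\bxi\times\bI)\cdot\bsig$, equation (\ref{R}) gives
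\[
R(\xi,I)R(\xi',I)^{-1}\propto(Z-\bxi\cdot\bI)(Z+\bxi\cdot\bI)=Z^2-(\bxi\cdot\bI)^2,
\]
where the positive factor is fixed by the determinant.

Now reflect $\bI$ in the plane orthogonal to $\bxi$. This matrix and the measure $d\mu(I)$ are unchanged, and the two factors $f$ are exchanged. The remaining factor $(\xi-\xi')\cdot I=-2\,\bxi\cdot\bI$ changes sign. The integral vanishes, and hence $\partial_\mu j^\mu=0$.

\paragraph{Large times.} Let $q(t)=\int_{|\bx|\ge|t|}d^3x\,j^0(t,\bx)$. By Parseval's identity,
\[
\int d^3x\,e^{i\mathbf b\cdot\bx/t}j^0(t,\bx)
=\int\frac{d^3\xi'}{\kappa\,\xi^0\xi'^0}\,e^{iMt(\xi^0-\xi'^0)}\,\psi(\xi)^\dagger K^0(\xi,\xi')\psi(\xi'),
\]
where $\bxi=\bxi'+\mathbf b/(Mt)$. As $|t|\to\infty$, dominated convergence gives the limit $\int d\mu(\xi)\,e^{i\mathbf b\cdot\bxi/\xi^0}|\psi(\xi)|^2$. By L\'evy's continuity theorem, the distribution of $\bx/t$ converges to that of the velocity $\bxi/\xi^0$. The latter is carried by the open unit ball, so $q(t)\to0$.

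\paragraph{Arbitrary slices.} After a time translation we may assume $\tau(0)=0$, so that $|\tau(\bx)|\le|\bx|$. Let $\rho(\bx)=(j^0-\mathbf j\cdot\nabla\tau)(\tau(\bx),\bx)\ge0$. The vector field $\mathbf G(\bx)=\int_0^{\tau(\bx)}dt\,\mathbf j(t,\bx)$ is locally Lipschitz, and conservation gives
\[
\nabla\cdot\mathbf G=j^0(0,\bx)-\rho(\bx)
\]
almost everywhere. Let $\vartheta$ be a smooth, radially non-increasing function, equal to $1$ for $|\bx|\le1$ and to $0$ for $|\bx|\ge2$. An integration by parts and the bound $|\mathbf j|\le j^0$ give
\[
\Big|\int d^3x\,\vartheta(\bx/r)\big[\rho(\bx)-j^0(0,\bx)\big]\Big|
\le\frac{\sup|\nabla\vartheta|}{r}\int_{-2r}^{2r}dt\,q(t).
\]
The right side tends to zero as $r\to\infty$. By monotone convergence, $\int d^3x\,\rho=1$.

Thus $\psi\mapsto\langle X,I,\mm|\psi\rangle$ is an isometry from a dense subspace into the $L^2$ space of the measure in (\ref{res}). If $\psi_n\to\psi$, the images converge both in $L^2$ and pointwise, so (\ref{res}) holds on all of $\Hi$.

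The gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree. Hence $T(\Delta)$ does not depend on the slice. It is covariant because its expectation value is the flux of the covariant current $j^\mu$ through $\Delta$. Causality follows from section 2.3, and Theorem 1 is proved.

By the correspondence established in \cite{Cas25}, the theorem also gives a covariant representation of the causal logic for every massive particle.

\subsection{The coherent states' geometry}

\paragraph{Connection and Liouville measure.} In the state $\eta$ the mean momentum is $(\kappa M,\mathbf 0)$ and the mean angular momentum is $(0,0,s)$. The boost generators have zero mean, because the parity $\bxi\to-\bxi$ reverses them and fixes $\eta$. For $|\Psi\rangle=U(X,\alpha)\eta$ the connection is therefore
\[
-i\langle\Psi|d\Psi\rangle=\kappa M\,I\cdot dX+2s\,{\rm Im}\,(\alpha^{-1}d\alpha)_{11}.
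\]
As in \cite{Ana}, its curvature is Souriau's two-form for mass $\kappa M$ and spin $s$. The state space $\Gamma\simeq\R^6\times S^2$ consists of the timelike straight lines with a spin direction; the sphere drops out for $s=0$.

The line through $(\tau(\bx),\bx)$ with direction $I$ meets $\Sigma_0$ at $\bx_0=\bx-\tau(\bx)\bI/I^0$. Since $|\bI|<I^0$, the map $\bx\mapsto\bx_0$ is a bi-Lipschitz bijection, with Jacobian $1-\bI\cdot\nabla\tau/I^0$. Hence
\[
I\cdot d\Sigma\;d\mu(I)\,dm=d^3x_0\,d^3I\,dm .
\]
This measure on $\Gamma$ does not depend on $\Sigma$. It is thus Poincar\'e invariant, and so it is a multiple of the Liouville measure. Every slice yields coherent states on the same space $\Gamma$ with the same measure.

\paragraph{The resolution.} Non-relativistic coherent states can be squeezed until their position marginal is as sharp as we wish. Causality forbids this, for any choice of states.

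\begin{theorem}
Let $T$ be a causal localisation of a representation (\ref{ind}). In any state, the standard deviations $\Delta x$ of $x_3$ and $\Delta p$ of $P^3$ satisfy
\begin{equation}\label{unc}
(\Delta x)^2\ge\frac1{4(\Delta p)^2}+\frac14\left\langle\frac{(P^0)^2-(P^3)^2}{(P^0)^4}\right\rangle .
\end{equation}
The coefficient of the last term cannot be increased.
\end{theorem}

To prove this, note that by (\ref{mono}) the operators $Q({\rm diag}(t,1))$ lie between $0$ and $1$ for $t\le1$, and decrease as $t\to0$. The strong limit
\[
Y=1-2\lim_{t\to0}Q({\rm diag}(t,1))
\]
is therefore self-adjoint, with $\|Y\|\le1$. Equation (\ref{diag}) gives $k(\alpha)^\dagger Yk(\alpha)=p^3$.

We may assume that $\Delta x$ is finite and that $x_3$ has zero mean. Let $\Phi(\bp)=k(\alpha)\psi(\alpha)/p^0$ be the Fourier transform of $V\psi$, and let a prime denote $\partial/\partial p^3$. Then $(\Delta x)^2=\int d^3p\,\|\Phi'\|^2$. With $\nu=p^3/p^0$ and $\Theta=(Y-\nu)\Phi$ we have
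\[
\langle\Phi,\Theta\rangle=0,\qquad\|\Theta\|^2\le(1-\nu^2)\|\Phi\|^2 .
\]
Differentiating the first relation gives $2\,{\rm Re}\langle\Phi',\Theta\rangle=\nu'\|\Phi\|^2$, where $\nu'=(1-\nu^2)/p^0$. As in the Mandelstam--Tamm argument \cite{MT}, this change of a mean value bounds the change of the vector from below. Bessel's inequality for the orthogonal vectors $\Phi$ and $\Theta$ gives
\[
\|\Phi'\|^2\ge\big(\|\Phi\|'\big)^2+\frac{1-\nu^2}{4(p^0)^2}\,\|\Phi\|^2
\]
almost everywhere. We integrate and apply the usual Heisenberg inequality to the scalar function $\|\Phi\|$, whose square is the momentum distribution. This proves (\ref{unc}).

For the last claim we use the Dirac density, which is causal \cite{Cas17}. Take $\Phi=g\,\varphi$, where $g$ is a real Gaussian centred at $\bp=0$ and $\varphi$ is the unit spinor proportional to $\big((p^0+M)e_1,\ \bp\cdot\bsig\,e_1\big)$. Then
\[
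(\Delta x)^2-\frac1{4(\Delta p)^2}=\int d^3p\;g^2\,\|\varphi'\|^2 .
\]
As the width of $g$ tends to zero, both this integral and the last term of (\ref{unc}) tend to $1/(4M^2)$.

\section{Generalised coherent states for massless particles}

\subsection{The representation of the Poincar\'e group}

Here $\tilde p_*={\rm diag}(2,0)$, and the little group $L$ consists of the matrices $u_\phi n_z$. We allow an arbitrary unitary representation $D$ of $L$, and we write
\[
D(n_z)=e^{i(\Xi_1{\rm Re}\,z+\Xi_2{\rm Im}\,z)},\qquad\varrho=(\Xi_1^2+\Xi_2^2)^{1/2}.
\]
The operator $\varrho$ is proportional to the length of the Pauli-Lubanski vector. Its kernel is the direct sum of the spaces $F_h$ of helicity $h\in\frac12\mathbf Z$, on which $D(u_\phi)=e^{-ih\phi}$. The orthogonal complement $F_\infty$ is a direct integral of the infinite spin representations $D_{\varrho,\pm}$, labelled by $\varrho>0$ and by the sign of $D(-1)$.

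On a single hyperplane, coherent states exist for every helicity, by the wavelet construction \cite{AAG}. Take a bounded eigenvector of the rotations $u_\phi$, with compact support away from $\bp=0$. For $\mathbf y\in\R^3\setminus\{0\}$, rotate its axis into the direction of $\mathbf y$ and dilate its momenta unitarily by $|\mathbf y|$. With the measure $d^3y$, the operator $T(\R^3)$ of (\ref{marg}) multiplies by a finite, positive function of $\bp$ that is invariant under rotations and dilations. It is therefore a multiple of the unity. The obstruction below comes from comparing different frames.

\subsection{The obstruction}

Suppose that the representation has a causal localisation, and let $S$, $Q$ and $k_*$ be as in section 3. Put $\ell={\rm diag}(0,1)$. For $w\in\K$ the following conditions, each required for all positive definite $v$, are equivalent:
\begin{align}
\langle w,Q(v)w\rangle&=v_{11}\|w\|^2,\label{c1}\\
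Q(v+t\ell)\,w&=Q(v)\,w\quad\mbox{for all }t\ge0.\label{c2}
\end{align}
Indeed, $Q(v+t\ell)-Q(v)$ is positive by (\ref{mono}). Under (\ref{c1}) its expectation in $w$ vanishes, so it annihilates $w$. Conversely, if $v_{11}<v'_{11}$ then $v\le v'+t\ell$ for large $t$, and (\ref{c2}) gives $\langle w,Q(v)w\rangle\le\langle w,Q(v')w\rangle$. Comparing $v$ from above and below with multiples of the unit matrix, we get (\ref{c1}).

Let $\K_*$ be the set of these vectors. By (\ref{c2}) it is a closed subspace. For an upper triangular $b\in SL(2,\C)$ we have $(b^\dagger vb)_{11}=|b_{11}|^2v_{11}$. Equations (\ref{Qcov}) and (\ref{c1}) then show that $S(b)$ preserves $\K_*$, and that
\[
\pi(b)=|b_{11}|^{-1}S(b)\big|_{\K_*}
\]
is a {\em unitary} representation of the upper triangular group. By (\ref{kstar}) and (\ref{diag}), $k_*$ is an isometry of $F$ into $\K_*$ that intertwines $D$ with the restriction of $\pi$ to $L$.

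\paragraph{Infinite spin.} Define $\hat\varrho$ from $\pi$ in the same way as $\varrho$ from $D$. Equation (\ref{dil}) gives $\pi(a_\lambda)\,\hat\varrho\,\pi(a_\lambda)^{-1}=\lambda^2\hat\varrho$. On the complement of the kernel, $\log\hat\varrho$ is thus translated by a one-parameter unitary group. By the Stone--von Neumann theorem its spectrum is absolutely continuous. Hence {\em $\varrho$ has purely absolutely continuous spectrum on $F_\infty$}. This excludes every irreducible infinite spin representation.

\paragraph{Finite helicity.} Suppose that $F_h\ne0$, and let $w$ be a unit vector in $k_*F_h$. By (\ref{dil}), the unit vectors $w_\lambda=\pi(a_\lambda)w\in\K_*$ are invariant under all $S(n_z)$. Consider the matrix element
\[
G_\lambda(v)=\langle w,\,Q(v)S(\epsilon)w_\lambda\rangle .
\]
By (\ref{c2}) for $w$, it does not change when $v_{22}$ is increased. Moreover, $Q(v)S(\epsilon)=S(\epsilon)Q(\epsilon^\dagger v\epsilon)$ and $\epsilon^\dagger{\rm diag}(1,0)\,\epsilon=\ell$. By (\ref{c2}) for $w_\lambda$, it does not change when $v_{11}$ is increased either. So $G_\lambda$ depends only on $v_{12}$. Being homogeneous of degree one, it has the form
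\[
G_\lambda(v)=v_{12}\,\gamma(\lambda)\qquad\mbox{for }v_{12}>0 .
\]
We now use (\ref{bruhat}). With $n=n_{c/d}$ we have $S(r_\theta)w_\lambda=d\,S(n)S(\epsilon)w_{\lambda d}$. Also $w=S(n)w$ and $(n^\dagger n)_{12}=c/d$. Therefore, for $0<\theta<\pi$,
\begin{equation}\label{key}
\langle w,S(r_\theta)w_\lambda\rangle=d\;G_{\lambda d}(n^\dagger n)
=\cos\tfrac\theta2\;\gamma\big(\lambda\sin\tfrac\theta2\big).
\end{equation}
Letting $\theta\to0$, we find that $\langle w,w_\lambda\rangle=\lim_{t\to0}\gamma(t)$ for every $\lambda$. The case $\lambda=1$ shows that this limit is $1$. Hence $w_\lambda=w$ for all $\lambda$, so $\gamma$ is constant and equal to $1$.

Let $J_1,J_2,J_3$ be the self-adjoint generators of $SU(2)$ on $\K$. Equation (\ref{key}) and its complex conjugate now read
\[
\langle w,e^{-i\theta J_2}w\rangle=\cos\tfrac\theta2,\qquad|\theta|<\pi .
\]
The spectral measure of $J_2$ in the state $w$ thus has second moment $\frac14$ and fourth moment $\frac1{16}$. The variance of $J_2^2$ vanishes, so $J_2^2w=\frac14w$. Since $J_3w=hw$, a rotation about the third axis gives $J_1^2w=\frac14w$ as well.

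The component of $w$ of total spin $j$ satisfies the same three equations. If it is non-zero, then $j(j+1)=h^2+\frac12$, that is,
\begin{equation}
(2j+1)^2-(2h)^2=3 .
\end{equation}
The only squares of integers that differ by $3$ are $4$ and $1$. We conclude that $j=\frac12$ and $h=\pm\frac12$.

\paragraph{Uniqueness.} Let $F=F_{1/2}=\C$ and $w=k_*1$. We have just shown that $w$ is a highest weight vector of spin $\frac12$. Its span under $SU(2)$ may be identified with $\C^2$, so that $w=e_1$. For $\alpha=u\,a_\lambda n_z$, the equation $w_\lambda=w$ gives
\[
k(\alpha)=S(\alpha)w=\lambda\,ue_1=\alpha e_1 .
\]
Thus (\ref{Vk}) is the positive-frequency Weyl spinor
\begin{equation}\label{weyl}
V\psi(\bx)=(2\pi)^{-3/2}\int\frac{d^3p}{p^0}\,e^{i\bp\cdot\bx}\,\psi(\alpha)\,\alpha e_1 ,
\end{equation}
and $T$ is completely determined. For $h=-\frac12$ one replaces $\alpha e_1$ by its complex conjugate. Conversely, these two localisations are known to be causal \cite{Cas17}.

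\subsection{The classification}

\begin{theorem}
A positive-energy representation of the Poincar\'e group admits a causal localisation if and only if
\begin{enumerate}
\item[(i)] it has no non-zero translation invariant vector;
\item[(ii)] its massless part has $F_h=0$ for all $h\ne\pm\frac12$;
\item[(iii)] $\varrho$ has purely absolutely continuous spectrum on $F_\infty$.
\end{enumerate}
Each irreducible representation of helicity $\pm\frac12$ has exactly one causal localisation.
\end{theorem}

The compression of a causal localisation to an invariant subspace is again a causal localisation. Conditions (ii) and (iii) are therefore necessary by section 5.2, where uniqueness was also proved. Condition (i) is necessary because $\R^3$ has no translation invariant probability measure.

For the converse, note that direct sums and direct integrals preserve covariance and (\ref{CC}). The operators of Theorem 1, with a fixed $f$, depend measurably on $M$, so they give a causal localisation of the massive part. Equation (\ref{weyl}) does the same for the helicities $\pm\frac12$.

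It remains to treat $F_\infty$. Let $U_{1/2}$ be the representation of helicity $\frac12$ and $T_{1/2}$ its causal localisation. Let $\mathcal R$ be the regular representation of $SL(2,\C)$, with translations acting trivially. Then $T_{1/2}\otimes1$ is a causal localisation of $U_{1/2}\otimes\mathcal R$. This representation has the form (\ref{ind}), with $D$ the product of a character and the restriction of $\mathcal R$ to $L$. So $D$ is an infinite multiple of the regular representation of $L$.

Inducing in stages through the subgroup $\{n_z\}$ shows that the regular representation of $L$ is $\int^\oplus d^2\Xi\;(D_{|\Xi|,+}\oplus D_{|\Xi|,-})$. Hence every infinite spin part that satisfies (iii) is a subrepresentation of $U_{1/2}\otimes\mathcal R$. Compression completes the proof.

\begin{theorem}
An irreducible positive-energy representation has causal generalised coherent states if and only if its mass is positive.
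\end{theorem}

By Theorems 1 and 3, we need only exclude the helicities $\pm\frac12$. The two cases are complex conjugate, and we take $h=\frac12$. If (\ref{marg}) is causal, uniqueness gives, for each $\psi\in\Hi_b$ and almost all $\bx$,
\[
\int dy\,|\langle U(\bx)\eta_y,\psi\rangle|^2=\|V\psi(\bx)\|^2 ,
\]
with $V$ as in (\ref{weyl}). We let $\bx\to0$ through such points. Fatou's lemma gives
\begin{equation}\label{fatou}
\int dy\,|\langle\eta_y,\psi\rangle|^2\le\|E\psi\|^2 .
\end{equation}
The kernel of $E:\Hi_b\to\C^2$ is dense in $\Hi$. Indeed, a vector orthogonal to it defines a functional that is a combination of the two components of $E$. It thus has the form $(\alpha e_1)^\dagger\zeta$, with a constant spinor $\zeta$. Its squared modulus is homogeneous of degree one in $p$, and is not integrable unless $\zeta=0$.

Applying (\ref{fatou}) to a countable dense subset of this kernel, we find that $\eta_y=0$ for almost all $y$. This contradicts $T(\R^3)=1$ and proves the theorem.

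\section{Conclusions}

We determined when the coherent states of a relativistic particle can be used in all frames without conflict with causality. The results go beyond \cite{Ana} and the later literature in the following respects.

\begin{itemize}
\item For every positive mass and every spin, the resolution of the unity on the classical state space holds on all maximal achronal sets, always with the Liouville measure.
\item No massless particle has causal coherent states. By section 2.3, none has a covariant resolution of the unity on all Cauchy surfaces whose position marginal is locally independent of the surface.
\item The positive-energy representations with a causal position observable are completely classified. The photon, the graviton and the massless scalar have none, even when opposite helicities are combined. The Weyl density is the only one for helicity $\pm\frac12$.
\item Every causal position observable of a particle obeys the uncertainty relation (\ref{unc}).
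\end{itemize}

The comparison of non-parallel hyperplanes is essential. The Landau--Peierls wave function of the photon \cite{LP} solves Maxwell's equations, so its density satisfies (\ref{CC}) whenever $\Sigma$ and $\Sigma'$ are parallel. Theorem 3 shows that the search for a Born rule for the photon's position \cite{Tum} cannot end in a covariant and causal POVM. It says nothing against rules that involve a preferred frame or are not quadratic in the state, or against local field observables.

The coefficient in (\ref{unc}) is optimal over all particles, being approached at spin $\frac12$. We have not determined the best coefficient for each spin separately.

\end{document}
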